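\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Agot{\mathfrak{A}}
\newcommand\Sgot{\mathfrak{S}}
\newcommand\pgot{\mathfrak{p}}
\newcommand\Ascr{\mathscr{A}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\Ocal{\mathcal{O}}
\newcommand\Ncal{\mathcal{N}}
\newcommand\Hcal{\mathcal{H}}
\newcommand\wt{\widetilde}

\begin{document}

\title[Interpolation by minimal surfaces: an elementary proof]
{An elementary proof of the interpolation theorem for conformal minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
\noindent{\bf Abstract.}
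Alarc\'on and Castro-Infantes proved a Runge theorem with jet-interpolation
and prescribed flux for complete conformal minimal immersions of an open
Riemann surface into $\R^n$. The immersions are proper, and for $n\ge5$
injective, when the data allow it. We give a short proof which uses only
classical function theory on open Riemann surfaces. Periods are corrected by
solving a linear system, and one explicit deformation gives both completeness
and properness. With the Oka principle added, the argument also yields their
theorem on directed holomorphic curves, with one hypothesis fewer.

\smallskip
\noindent{\bf Keywords.} Minimal surface, directed holomorphic curve,
Riemann surface, interpolation, Runge theorem.

\smallskip
\noindent{\bf MSC (2020).} 53A10, 32E30, 32H02.
\end{quote}

\section{Introduction and main results}

A holomorphic function on an open Riemann surface can be given arbitrary
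values on a closed discrete set. This goes back to Weierstrass for plane
domains and to Florack \cite{Fl} in general. Alarc\'on and Castro-Infantes
\cite{AC} discovered that minimal surfaces are just as flexible.

\begin{theorem}[Interpolation]\label{th:1}
If $M$ is an open Riemann surface, $\Lambda\subset M$ is closed and discrete,
and $n\ge3$, then any map $\Lambda\to\R^n$ is the restriction of a conformal
minimal immersion $M\to\R^n$.
\end{theorem}

The link with function theory is the Weierstrass representation. A map
$X\colon M\to\R^n$ is a conformal minimal immersion exactly when the $1$-form
$\partial X$ is holomorphic with values in $\Agot_*=\Agot\setminus\{0\}$, where
\[
 \Agot=\{z\in\C^n: z_1^2+\cdots+z_n^2=0\}.
\]
Its flux is the homomorphism
$\mathrm{Flux}_X(\gamma)=\int_\gamma\Im(\partial X)$ on $H_1(M;\Z)$.
A compact set in $M$ is \emph{Runge} if its complement has no relatively
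compact components. Theorem \ref{th:1} is the case of planar initial data in
the main theorem of \cite{AC}, whose proof is the subject of this paper.

\begin{theorem}[Approximation with jet-interpolation
{\cite[Theorem 1.2]{AC}}]\label{th:2}
Let $K$ be a smoothly bounded Runge compact domain in an open Riemann surface
$M$. Let $\Lambda\subset M$ be closed and discrete, and let $\Omega$ be a union
of pairwise disjoint compact neighborhoods $\Omega_p$ of the points
$p\in\Lambda$. Suppose that $X\colon K\cup\Omega\to\R^n$, $n\ge3$, is a
$\Cscr^1$ immersion, conformal and minimal in the interior, and that
$\pgot\colon H_1(M;\Z)\to\R^n$ is a homomorphism which agrees with
$\mathrm{Flux}_X$ on closed curves in $K$. For every integer $k\ge0$, the map
$X$ is a uniform limit on $K$ of complete conformal minimal immersions
$\wt X\colon M\to\R^n$ such that:
\begin{enumerate}[\rm (I)]
\item $\wt X$ has the same $k$-jet as $X$ at each point of $\Lambda$;
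\item $\mathrm{Flux}_{\wt X}=\pgot$;
\item $\wt X$ is proper if $X|_\Lambda$ is proper;
\item $\wt X$ is injective if $X|_\Lambda$ is injective and $n\ge5$.
\end{enumerate}
\end{theorem}

The proof in \cite{AC} uses the Oka principle for maps into $\Agot_*$, period
dominating sprays, and a second approximation theorem in which one component
is held fixed. It also needs labyrinths of Jorge--Xavier type \cite{JX} for
completeness and compositions of sprays for injectivity. The monograph
\cite[Chapter 3]{AFL} develops the same circle of methods. Here they are
replaced by three observations.

First, multiplication by a function without zeros preserves $\Agot_*$, and
integrals depend \emph{linearly} on the multiplier. So errors in the periods,
the flux and the interpolated values are removed by solving a linear system.
The same linear map gives general position. The use of multipliers to control
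periods comes from Alarc\'on, Forstneri\v c and L\'opez \cite{AFLg}.

Second, in the construction of proper surfaces a component need not be held
fixed; it is enough that it moves little. We can therefore apply an explicit
L\'opez--Ros deformation \cite{LR} with no regard to periods, and repair them
afterwards with a multiplier close to $1$. The closest earlier work is
\cite{AF26}, where Alarc\'on and Forstneri\v c, building on \cite{ALa}, use
L\'opez--Ros deformations in place of the fixed component theorem. They
combine them with convex integration and the Oka principle to obtain families
of proper surfaces in $\R^3$, without approximation or interpolation. The
division of a collar into cells, used there and here, is due to Alarc\'on and
L\'opez \cite{AL12}.

Third, this deformation makes the immersion large on the boundaries of an
exhaustion of $M$, whether or not $X|_\Lambda$ is proper. Such almost proper
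immersions are well known to be complete, so completeness needs no argument of
its own.

Some other ideas are borrowed too. Approximating Weierstrass data by solving
the quadric for one variable (Lemma \ref{lem:null}) follows \cite{AL12,AFeL};
see \cite{AL22} for a related algebraic approach. Lemma \ref{lem:path} is a
simple case of Gromov's convex integration \cite{Gr}, and polygonal paths serve
a similar purpose in \cite{AC}. The dimension counts in Lemmas \ref{lem:full}
and \ref{lem:gp} are adapted from \cite{AF14,AFLe,AC}.

The method also applies to the second theorem of \cite{AC}. For a complex cone
$\Sgot\subset\C^n$, an \emph{$\Sgot$-immersion} is a holomorphic map whose
derivative takes values in $\Sgot_*=\Sgot\setminus\{0\}$. Put
$Y_a=\Sgot\cap\{z_a=1\}$.

\begin{theorem}[Directed holomorphic curves]\label{th:3}
Let $\Sgot\subset\C^n$, $n\ge3$, be an irreducible closed conical subvariety
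which spans $\C^n$ and for which $\Sgot_*$ is an Oka manifold. With
$M,K,\Lambda,\Omega,k$ as above, let $F\colon K\cup\Omega\to\C^n$ be a
$\Cscr^1$ immersion which is an $\Sgot$-immersion in the interior. Then $F$ is
a uniform limit on $K$ of $\Sgot$-immersions $\wt F\colon M\to\C^n$ which have
the same $k$-jets as $F$ on $\Lambda$ and are injective if $F|_\Lambda$ is.
In addition, $\wt F$ can be taken
\begin{enumerate}[\rm (I)]
\item complete, if $Y_1$ is an Oka manifold;
\item proper, if $Y_1,\dots,Y_n$ are Oka manifolds and $F|_\Lambda$ is proper.
\end{enumerate}
\end{theorem}

In \cite[Theorem 1.3]{AC}, parts (I) and (II) also require local sections of
the coordinate projections of $\Sgot$. We do not need them.

\subsection*{Organization of the paper}
Section \ref{sec:pre} lists the classical facts we use. Section \ref{sec:per}
treats periods, and Section \ref{sec:app} proves a Mergelyan theorem. Section
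\ref{sec:gl} contains the lemmas behind the global properties, and Theorem
\ref{th:2} is proved in Section \ref{sec:proof}. Oka theory appears only in
Section \ref{sec:dir}, which proves Theorem \ref{th:3}.

\section{Preliminaries}\label{sec:pre}

Fix $M$, $n$, $k$ and $\pgot$. We write $|z|=\max_a|z_a|$ and
$\langle z,w\rangle=\sum_a z_aw_a$. Subscripts on maps denote components and
superscripts index sequences. Convergence on a compact set is always uniform.

\subsection{Subsets of $M$}
A \emph{domain} is a nonempty smoothly bounded compact domain, not necessarily
connected. A set $S=K\cup\Gamma$ is \emph{admissible} if $K$ is a domain,
possibly with corners, and $\Gamma$ is a finite union of disjoint smooth arcs
which meet $K$ only at endpoints, transversally.

A \emph{spine} of $S$ is a finite graph with smooth edges which is a
deformation retract of $S$. A connected admissible set has a spine whose
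vertices include any given finite subset of $\mathring K$, and whose edges are
arcs of $\Gamma$ or lie, apart from their endpoints, in $\mathring K$. We use
only such spines. An admissible set or a finite graph is Runge if and only if
its first homology injects into that of $M$. Hence this property passes to
deformation retracts.

\subsection{Spaces of maps and jets}
Let $\Ascr(S)$ be the algebra of continuous functions on a compact set $S$
which are holomorphic in its interior. For a finite set $P$, write
$f\equiv_Pg$ if $f-g$ is holomorphic near $P$ and vanishes there to order at
least $k+1$. Put $I_P=\{h\in\Ocal(M):h\equiv_P0\}$.

Fix a holomorphic $1$-form $\theta$ without zeros on $M$. Convergence of forms
$f\theta$, and the relation $\equiv_P$ between them, refer to the coefficients
$f$. A \emph{null form} on a domain $K$ is a form $f\theta$ with
$f\in\Ascr(K)^n$ and $f(K)\subset\Agot_*$.

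To keep track of the flux, fix a smooth closed $\R^n$-valued $1$-form $\beta$
on $M$ with periods $2\pgot$, and set
\[
 \Ncal(K)=\{F\in\Cscr^1(K,\C^n):\ \Phi_F:=dF+i\beta\text{ is a null form}\}.
\]
If $F\in\Ncal(K)$, then $X=\Re F$ is a conformal minimal immersion with
$2\partial X=\Phi_F$ and with flux $\pgot$ on $K$. Conversely, every such $X$
of class $\Cscr^1$ arises in this way, since $\Im(2\partial X)-\beta$ is exact.
The difference of two maps in $\Ncal(K)$ is holomorphic in $\mathring K$.

A form $f\theta$ is \emph{full} on a set if the values of $f$ there span
$\C^n$. We call $F\in\Ncal(K)$ full if $\Phi_F$ is full on each component of
$K$. This is an open condition. By the identity principle it makes $\Phi_F$
full on every arc in $\mathring K$.

\subsection{Classical function theory}
We use the Weierstrass--Florack theorem, which prescribes divisors and finite
jets of functions in $\Ocal(M)$, and the following facts about a Runge compact
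set $S$.
\begin{enumerate}[\rm (A)]
\item \emph{Each $h\in\Ascr(S)$ is a limit on $S$ of functions in $\Ocal(M)$
having the same jets as $h$, to a given order, at finitely many given points
of $\mathring S$.}
This is Bishop's theorem \cite{Bi}. The small errors in the jets are removed
with functions from a fixed finite dimensional subspace of $\Ocal(M)$.

\item \emph{If $f\in\Ascr(S)^n$ has no zeros, then $\langle f,g\rangle$ has no
zeros on $S$ for some $g\in\Ocal(M)^n$.}
Indeed, $\Ascr(S)$ is the closure of $\Ocal(M)$ and $S$ is $\Ocal(M)$-convex,
so the maximal ideal space of $\Ascr(S)$ is $S$. Solve $\langle f,g\rangle=1$
in $\Ascr(S)$ and approximate $g$.

\item \emph{If $S$ is a domain and $u\in\Ascr(S)$ has no zeros on $bS$, then
$u=we^h$, where $h\in\Ascr(S)$ and $w\in\Ocal(M)$ has no zeros outside $S$.}
Take $w_0\in\Ocal(M)$ with the divisor of $u$. The restriction
$H^1(M;\Z)\to H^1(S;\Z)$ is onto. Since $H^1(M;\Ocal)=0$, every class in
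$H^1(M;\Z)$ is represented by a holomorphic map $M\to\C\setminus\{0\}$.
Choose such a map $w_1$ homotopic on $S$ to $u/w_0$, and put $w=w_0w_1$.
\end{enumerate}

\section{Periods and paths}\label{sec:per}

All our control of integrals comes from the following lemma.

\begin{lemma}\label{lem:lin}
Let $G\subset M$ be a finite Runge graph with $m$ oriented edges $e$, and let
$P\subset M$ be finite. Let $\Psi$ be a continuous $\C^n$-valued form along $G$
which is full on every edge. Then the linear map
\[
 I_P\to(\C^n)^m,\qquad h\mapsto\Big(\int_eh\Psi\Big)_e,
\]
is surjective.
\end{lemma}

\begin{proof}
Suppose that vectors $c_e\in\C^n$ satisfy
$\sum_e\int_eh\langle c_e,\Psi\rangle=0$ for all $h\in I_P$. Choose $w\in I_P$
with no zeros outside $P$. By (A), the identity also holds for $h=wg$ with $g$
any continuous function on $G$. Taking $g$ supported in one edge $e$ shows that
$\langle c_e,\Psi\rangle=0$ on $e$. Hence $c_e=0$.
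\end{proof}

\begin{lemma}[Correction of periods]\label{lem:cor}
Let $S=K\cup\Gamma$ be an admissible deformation retract of a connected Runge
domain $L$, and let $P\subset\mathring K$ be finite. Let $F\colon S\to\C^n$ be
continuous, and $\Cscr^1$ on $K$ and on each arc. Assume that $\Psi=dF+i\beta$
equals $f\theta$ with $f\in\Ascr(S)^n$, and that $\Psi$ is full on every edge
of some spine of $S$ whose vertices include $P$.

If $\Phi^\nu$ are null forms on $L$ with $\Phi^\nu\to\Psi$ on $S$ and
$\Phi^\nu\equiv_P\Psi$, then for large $\nu$ there are $h^\nu\in\Ocal(M)$ and
full maps $F^\nu\in\Ncal(L)$ such that
\[
 \Phi_{F^\nu}=(1+h^\nu)\Phi^\nu,\qquad h^\nu\to0\text{ on }L,\qquad
 F^\nu\to F\text{ on }S,\qquad F^\nu\equiv_PF .
\]
\end{lemma}

\begin{proof}
Choose a finite dimensional subspace $W\subset I_P$ on which the map of Lemma
\ref{lem:lin} is bijective. Consider the square linear system for $h\in W$
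\[
 \int_eh\,\Phi^\nu=\int_e(\Psi-\Phi^\nu)\qquad\text{for all edges }e.
\]
Its matrix tends to an invertible one and its right side tends to $0$. So for
large $\nu$ it has a solution $h^\nu$, and $h^\nu\to0$ in $W$, hence on $L$.
Thus $(1+h^\nu)\Phi^\nu$ is a full null form on $L$ for large $\nu$.

The closed form $(1+h^\nu)\Phi^\nu-i\beta$ has the same integral as $dF$ over
every edge, and the spine is a deformation retract of $L$. So this form has a
primitive $F^\nu$ on $L$ which equals $F$ at all vertices. The remaining claims
follow by integration.
\end{proof}

Since $\Psi$ is allowed to vanish, arcs are easy to handle.

\begin{lemma}\label{lem:path}
Given $z_0,z_1\in\Agot_*$, every continuous path $c\colon[0,1]\to\C^n$ is a
limit of $\Cscr^1$ paths with the same endpoints whose velocities lie in
$\Agot$, span $\C^n$, and equal $z_0$ at $0$ and $z_1$ at $1$.
\end{lemma}

\begin{proof}
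Choose a basis of $\C^n$ in $\Agot$. Begin with a short step in the direction
$z_0$ and end with a short step in the direction $z_1$. In between, follow $c$
by a fine staircase whose steps are complex multiples of the basis vectors,
using each of them at least once. Traverse this polygon with zero velocity at
the corners and with the prescribed velocities at the ends.
\end{proof}

\section{Approximation with jet-interpolation}\label{sec:app}

We first approximate Weierstrass data, ignoring periods.

\begin{lemma}\label{lem:null}
Let $S$ be a Runge compact set and let $P\subset\mathring S$ be finite. Every
$f\in\Ascr(S)^n$ with values in $\Agot_*$ is a limit on $S$ of holomorphic maps
$f^\nu\colon M\to\Agot_*$ with $f^\nu\equiv_Pf$.
\end{lemma}

\begin{proof}
We begin by making $f$ holomorphic near $S$. Take $g$ as in (B). By (A), take
$\hat f\in\Ocal(M)^n$ close to $f$ with $\hat f\equiv_Pf$. Put
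$a=\langle\hat f,\hat f\rangle$, $b=\langle\hat f,g\rangle$ and
$c=\langle g,g\rangle$. On $S$ the function $a$ is small and $b$ is bounded
away from $0$. Hence
\[
 t=\frac{-a}{b\,\big(1+\sqrt{1-ac/b^2}\,\big)}
\]
is small and holomorphic near $S$. It solves $a+2bt+ct^2=0$, and $t\equiv_P0$.
So we may replace $f$ by $\hat f+tg$.

Now $f$ is holomorphic, with values in $\Agot_*$, near a Runge domain $N$ with
$S\subset\mathring N$. Put $u=f_1+if_2$ and $v=f_1-if_2$, so that
$uv=-\sum_{j\ge3}f_j^2$. After a generic rotation of $\R^n$ and a slight
shrinking of $N$, the function $u$ has no zeros on $bN$. Write $u=we^h$ as in
(C). By (A), approximate $h,f_3,\dots,f_n$ on $N$ by functions
$h^\nu,f_3^\nu,\dots,f_n^\nu\in\Ocal(M)$, interpolating to a high order at $P$
and at the zeros of $u$. Define
\[
 u^\nu=we^{h^\nu},\qquad v^\nu=-\frac1{u^\nu}\sum_{j\ge3}(f_j^\nu)^2 .
\]
On $N$ we have
\[
 v^\nu=e^{h-h^\nu}\Big(v-\frac1u\sum_{j\ge3}\big((f_j^\nu)^2-f_j^2\big)\Big).
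\]
Thus $v^\nu$ is holomorphic on $M$ and $v^\nu\equiv_Pv$. It tends to $v$ on
$bN$, and so on $N$ by the maximum principle. The functions
$u^\nu,v^\nu,f_3^\nu,\dots,f_n^\nu$ define a map $f^\nu\colon M\to\Agot$. It
has no zeros outside $N$ because $u^\nu$ has none, and none on $N$ for large
$\nu$.
\end{proof}

\begin{lemma}\label{lem:full}
Let $K$ be a domain and let $P\subset\mathring K$ be finite. Every
$F\in\Ncal(K)$ is a limit of full maps $F'\in\Ncal(K)$ with $F'\equiv_PF$.
\end{lemma}

\begin{proof}
We may assume that $K$ is connected. Write $\Phi_F=f\theta$, and suppose that
the span $V$ of $f(K)$ is not $\C^n$. It suffices to enlarge $V$ by an
arbitrarily small change of $F$. Add points to $P$ so that $f(P)$ spans $V$.
Since $\mathfrak{so}(n,\C)$ acts irreducibly on $\C^n$, there are
$A\in\mathfrak{so}(n,\C)$ and a linear form $\ell$ vanishing on $V$ such that
$\ell(Af)\not\equiv0$.

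Take a spine of $K$ with $m$ edges whose vertices include $P$, and a subspace
$W\subset I_P$ of finite dimension greater than $nm$. The $nm$ holomorphic
equations
\[
 \int_ee^{hA}\Phi_F=\int_e\Phi_F\quad\text{for all edges }e,\qquad h\in W,
\]
hold at $h=0$, and so they have arbitrarily small solutions $h\neq0$. For such
$h$, the null form $e^{hA}\Phi_F$ equals $\Phi_{F'}$ for some $F'\in\Ncal(K)$
close to $F$ with $F'\equiv_PF$. The values of $e^{hA}f$ on $P$ still span $V$,
while
\[
 \ell(e^{hA}f)=h\,\big(\ell(Af)+O(h)\big)\not\equiv0 .\qedhere
\]
\end{proof}

In the following Mergelyan theorem the data on the arcs are merely continuous.

\begin{proposition}\label{pro:M}
Let $S=K\cup\Gamma$ be an admissible deformation retract of a connected Runge
domain $L$, and let $P\subset\mathring K$ be finite. Every continuous map
$F\colon S\to\C^n$ with $F|_K\in\Ncal(K)$ is a limit on $S$ of full maps
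$F'\in\Ncal(L)$ with $F'\equiv_PF$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:full} we may assume that $F|_K$ is full. For each arc
$\gamma\colon[0,1]\to\Gamma$, apply Lemma \ref{lem:path} to
$c(t)=F(\gamma(t))+i\int_0^t\gamma^*\beta$, prescribing the velocity
$\Phi_F(\dot\gamma)$ at each endpoint in $K$. After the resulting small change
of $F$ on $\Gamma$, we have $dF+i\beta=f\theta$ with $f\in\Ascr(S)^n$ and
$f(S)\subset\Agot$. This form is full on every edge of a spine of $S$.

The zeros of $f$ are interior to the arcs. Cover them by finitely many subarcs
on which $|f|<\epsilon$, and there replace $f$ by paths in the connected set
$\{z\in\Agot_*:|z|<\epsilon\}$. This shows that $f$ is a limit of continuous
maps $S\to\Agot_*$ which agree with it on $K$. Lemma \ref{lem:null} therefore
gives null forms $\Phi^\nu$ on $L$ with $\Phi^\nu\to f\theta$ on $S$ and
$\Phi^\nu\equiv_Pf\theta$. Now apply Lemma \ref{lem:cor}.
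\end{proof}

\section{General position, completeness, and properness}\label{sec:gl}

In this section $L$ is a connected Runge domain and $P\subset\mathring L$ is
finite.

\subsection{General position}

\begin{lemma}\label{lem:gp}
Let $n\ge5$, let $C\subset\mathring L$ be compact, and let $F\in\Ncal(L)$ be
full with $\Re F$ injective on $P$. Then $F$ is a limit of maps
$F'\in\Ncal(L)$ such that $F'\equiv_PF$ and $\Re F'$ is injective on $C$.
\end{lemma}

\begin{proof}
We may assume that $\emptyset\ne P\subset C$. Let $\Hcal$ be the vector space
of maps $H\colon L\to\C^n$ with $H|_P=0$ and $dH=h\Phi_F$ for some $h\in I_P$.
If $H$ is a small element of a finite dimensional subspace of $\Hcal$, then
$F+H\in\Ncal(L)$ and $F+H\equiv_PF$.

Let $p\ne q$ be points of $C$ with $p\notin P$. Apply Lemma \ref{lem:lin} to a
spine of $L$ whose vertices include $P\cup\{p,q\}$, prescribing as edge
integrals the increments of a function on the vertices. This gives $H\in\Hcal$
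with any value at $p$ and the value $0$ at the other vertices. Hence
\begin{equation}\label{eq:onto}
 H\mapsto\Re\big(H(p)-H(q)\big)\in\R^n\quad\text{is surjective.}
\end{equation}

The map $\Re F$ is an immersion and is injective on $P$. So the union of
$P\times P$ and the diagonal has an open neighborhood $U$ in $C\times C$ such
that no map $\Cscr^1$-close to $\Re F$ identifies a pair of distinct points
$(p,q)\in U$. By compactness, there is one finite dimensional subspace
$W\subset\Hcal$ on which \eqref{eq:onto} holds for all $(p,q)$ in an open
neighborhood $U'\subset\mathring L\times\mathring L$ of
$(C\times C)\setminus U$. Therefore
\[
 \{(H,p,q)\in W\times U':\ \Re(F+H)(p)=\Re(F+H)(q)\}
\]
is a manifold of dimension $\dim_\R W+4-n<\dim_\R W$. Its projection to $W$
has measure zero. Take $F'=F+H$ with $H$ small and outside this projection.
\end{proof}

\subsection{Completeness and properness}
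The next lemma sends a disc far away while one component hardly moves.

\begin{lemma}\label{lem:push}
Let $S=E\cup\lambda\cup D$ be an admissible deformation retract of $L$. Here
$E$ is a connected domain with corners, $P\subset\mathring E$, $D$ is a closed
disc disjoint from $E$, and $\lambda\subset\mathring L$ is an arc from $E$ to
$D$. Given a full map $F\in\Ncal(L)$, an index $a$ and $\tau\in\R$, there are
full maps $F^\nu\in\Ncal(L)$ with $F^\nu\equiv_PF$ such that
\[
 F^\nu\to F\text{ on }E,\qquad F^\nu_a\to F_a\text{ on }L,\qquad
 |\Re F^\nu|>\tau\text{ on }D.
\]
\end{lemma}

\begin{proof}
We may assume that $a=n$. Let $R_t$ be the linear map of $\C^n$ which
multiplies $z_1+iz_2$ by $e^t$, multiplies $z_1-iz_2$ by $e^{-t}$, and fixes
$z_3,\dots,z_n$. It preserves $\Agot_*$. Write $\Phi_F=(\phi_1,\dots,\phi_n)$,
$u=\phi_1+i\phi_2$ and $v=\phi_1-i\phi_2$. As $F$ is full, there is a
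continuous function $\chi\ge0$ on $S$, supported in the interior of $\lambda$,
with $\int_\lambda\chi u\ne0$.

For $T>0$ put $g=\log(1+T\chi)$ and $\Psi=R_g\Phi_F$. Define $F^*$ on $S$ by
$dF^*+i\beta=\Psi$ and $F^*=F$ on $E$. On $D$ the difference $F^*-F$ is a
constant vector $c$, and
\[
 2(\Re c_1+i\,\Re c_2)=T\int_\lambda\chi u
 +\overline{\int_\lambda\Big(\frac1{1+T\chi}-1\Big)v}.
\]
The last integral is bounded independently of $T$. Fix $T$ so large that
$|\Re F^*|>\tau$ on $D$.

By (A) there are $g^\nu\in I_P$ with $g^\nu\to g$ on $S$. The null forms
$\Phi^\nu=R_{g^\nu}\Phi_F$ on $L$ tend to $\Psi$ on $S$, satisfy
$\Phi^\nu\equiv_P\Psi$, and have $a$-th component $\phi_a$. Apply Lemma
\ref{lem:cor} to $F^*$, using a spine of $E$. We obtain maps $F^\nu\to F^*$ on
$S$. The $a$-th component of $\Phi_{F^\nu}$ is $(1+h^\nu)\phi_a$, which tends
to $\phi_a$ on all of $L$. Hence $F^\nu_a\to F_a$ on $L$.
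\end{proof}

\begin{lemma}\label{lem:collar}
Let $K\subset\mathring L$ be a domain with $P\subset\mathring K$ such that
$L\setminus\mathring K$ is a collar $bK\times[0,1]$. Let $\rho<\tau$ be real
numbers, and let $F\in\Ncal(K)$ satisfy $|\Re F|>\rho$ on $bK$. Then $F$ is a
limit on $K$ of full maps $F'\in\Ncal(L)$ such that $F'\equiv_PF$,
\[
 |\Re F'|>\rho\text{ on }L\setminus\mathring K,\qquad
 |\Re F'|>\tau\text{ on }bL.
\]
\end{lemma}

\begin{proof}
Divide each curve of $bK$ into at least three arcs $\alpha$, on each of which
$|\Re F_a|>\rho$ for some index $a=a(\alpha)$. For each division point $p$,
extend $F$ continuously over $\{p\}\times[0,1]$ by moving every component of
$\Re F(p)$ monotonically away from $0$ until its modulus exceeds $\tau$. By
Proposition \ref{pro:M} we may then assume that $F\in\Ncal(L)$ is full and that
every cell $Q=\alpha\times[0,1]$ has the following property, with
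$a=a(\alpha)$:
\begin{equation}\label{eq:cell}
\begin{aligned}
 &|\Re F_a|>\rho\ \text{ on the three sides of $Q$ not contained in $bL$},\\
 &|\Re F_a|>\tau\ \text{ at the two corners of $Q$ on $bL$}.
\end{aligned}
\end{equation}

Fix a cell $Q$. Choose an arc $\alpha'$ in the interior of $\alpha$ and a
number $\delta>0$ so that $D=\alpha'\times[\delta,1]$ nearly fills $Q$. By
\eqref{eq:cell} we can arrange that $|\Re F_a|>\rho$ on the closure of
$Q\setminus D$ and $|\Re F_a|>\tau$ on the closure of $(Q\cap bL)\setminus D$.
Apply Lemma \ref{lem:push} with $E=\overline{L\setminus Q}$ and
$\lambda=\{q\}\times[0,\delta]$, where $q$ is interior to $\alpha'$. For large
$\nu$ these two inequalities persist, and $|\Re F^\nu|>\tau$ on $D$. Hence
\begin{equation}\label{eq:done}
 |\Re F^\nu|>\rho\text{ on }Q,\qquad|\Re F^\nu|>\tau\text{ on }Q\cap bL.
\end{equation}
The set $E$ contains $K$ and all the other cells, and the change on $E$ is
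arbitrarily small. So whichever of \eqref{eq:cell} and \eqref{eq:done} held on
another cell still holds. Treating the cells one after another proves the
lemma.
\end{proof}

\section{Proof of Theorem \ref{th:2}}\label{sec:proof}

Pushing $bK$ slightly outwards inside $\Omega$, we may assume that
$\Lambda\cap bK=\emptyset$. Put $M_0=K$ and choose $F^0\in\Ncal(M_0)$ with
$\Re F^0=X$. Exhaust $M$ by connected Runge domains $M_j$, $j\ge1$, with
$M_{j-1}\subset\mathring M_j$ and $\Lambda\cap bM_j=\emptyset$. Set
$\Lambda_j=\Lambda\cap M_j$, $\rho_1=-1$, and
\[
 \rho_j=\min\big(\{j\}\cup\{|X(p)|:p\in\Lambda_j\setminus\Lambda_{j-1}\}\big)-2
 \qquad(j\ge2).
\]
We construct maps $F^j\in\Ncal(M_j)$, $j\ge1$, with the following properties,
where $\epsilon_j>0$ may be chosen freely once $F^{j-1}$ is known.
\begin{enumerate}[\rm (i)]
\item $|F^j-F^{j-1}|<\epsilon_j$ on $M_{j-1}$.
\item $\Re F^j$ and $X$ have the same $k$-jets on $\Lambda_j$.
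\item $|\Re F^j|>\rho_j$ on $M_j\setminus\mathring M_{j-1}$, and
$|\Re F^j|>j$ on $bM_j$.
\item Under the hypotheses of (IV), $\Re F^j$ is injective on $M_{j-1}$.
\end{enumerate}

\subsection{The inductive step}
Around the points $p\in\Lambda_j\setminus\Lambda_{j-1}$ choose closed discs
$B_p\subset\Omega_p\cap(\mathring M_j\setminus M_{j-1})$ on which $|X|>\rho_j$.
Let $K'=M_{j-1}\cup\bigcup_pB_p$. Define $F\in\Ncal(K')$ to be $F^{j-1}$ on
$M_{j-1}$ and to have real part $X$ on the discs.

Since $K'$ is Runge, every component of $M_j\setminus K'$ meets $bM_j$. So
$M_j$ is obtained from $K'$ by attaching $1$-handles and a collar. The cores of
the handles give arcs $\Gamma\subset\mathring M_j$ such that $S=K'\cup\Gamma$
is an admissible deformation retract of $M_j$.

We have $|\Re F|>\rho_j$ on $bM_{j-1}$; this is trivial for $j=1$ and follows
from (iii) for $j\ge2$. The set $\{x\in\R^n:|x|>\rho_j\}$ is connected. Hence
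$F$ extends continuously to $S$ with $|\Re F|>\rho_j$ on
$S\setminus\mathring M_{j-1}$.

Take $P=\Lambda_j$. Proposition \ref{pro:M} approximates $F$ by a map
$F'\in\Ncal(M_j)$. For a thin regular neighborhood $N$ of $S$, we have
$|\Re F'|>\rho_j$ on $N\setminus\mathring M_{j-1}$, and
$M_j\setminus\mathring N$ is a collar. Lemma \ref{lem:collar}, applied to
$F'|_N$ with $\rho=\rho_j$ and $\tau=j$, gives a full map satisfying
(i)--(iii). Under the hypotheses of (IV), Lemma \ref{lem:gp} adds (iv).

\subsection{Passing to the limit}
Take $\epsilon_1<1/2$ as small as desired and $\epsilon_{j+1}\le\epsilon_j/2$.
By the Cauchy estimates we can also make $\epsilon_{j+1}$ so small that, after
any holomorphic perturbation of $F^j$ of size at most $2\epsilon_{j+1}$ on
$\mathring M_j$, the real part is still an immersion on $M_{j-1}$, and is still
injective there in case (IV).

The maps $F^j$ converge to a map $\wt F$ on $M$, and
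$|\wt F-F^j|\le2\epsilon_{j+1}<1$ on $M_j$. Thus $\wt X=\Re\wt F$ is a
conformal minimal immersion with $2\partial\wt X=d\wt F+i\beta$. It is within
$2\epsilon_1$ of $X$ on $K$, and it satisfies (I), (II) and (IV).

By (iii), $|\wt X|>j-1$ on $bM_j$. A divergent path in $M$ meets $bM_j$ for all
large $j$, so its image is unbounded and has infinite length. Hence $\wt X$ is
complete. Finally, $|\wt X|>\rho_j-1$ on $M_j\setminus M_{j-1}$. If
$X|_\Lambda$ is proper, then $\rho_j\to\infty$, and (III) follows. \qed

\section{Proof of Theorem \ref{th:3}}\label{sec:dir}

Take $\beta=0$, and read $\Sgot$ for $\Agot$ and $F$ for $\Re F$ throughout.
Outside Lemmas \ref{lem:null}, \ref{lem:full} and \ref{lem:push}, we used only
that $\Agot$ is a closed cone which spans $\C^n$ and that $\Agot_*$ is
connected. The same is true of $\Sgot$. Lemma \ref{lem:gp} now holds for
$n\ge3$, since the target has real dimension $2n>4$.

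We prove the three remaining lemmas below, the last one under the assumption
that $Y_a$ is Oka. Section \ref{sec:proof} then gives (II) without change. For
(I), take $\rho_j=-1$ for all $j$, and $a(\alpha)=1$ for every cell in Lemma
\ref{lem:collar}. For the first assertion of the theorem, omit Lemma
\ref{lem:collar} and condition (iii).

We need two standard forms of the Oka principle. Let $S=K\cup\Gamma$ be an
admissible Runge set in an open Riemann surface $R$.
\begin{enumerate}[\rm (O1)]
\item \emph{A continuous map from $S$ to a connected Oka manifold, holomorphic
in $\mathring S$, is a limit of holomorphic maps on $R$ with the same $k$-jets
at finitely many given points of $\mathring S$.} See \cite{F19} and
\cite[Section 1.13]{AFL}.
\item \emph{Let $Z\to R$ be a holomorphic submersion onto $R$, with Oka fibers,
which is a holomorphic fiber bundle outside a finite subset of $R$. A
continuous section over $R$ which is holomorphic near $K$ and smooth on
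$\Gamma$ is a limit on $S$ of holomorphic sections over $R$.} This combines
\cite[Theorem 34]{FFW} with \cite[Theorem 1.1]{F10}.
\end{enumerate}
Lemma \ref{lem:null} was used only for admissible sets, where it is (O1).

\subsection{Lemma \ref{lem:full} for $\Sgot$}
Let $\ell\ne0$ vanish on $V$, and let $z\in f(K)$. By Cartan's Theorem A, the
holomorphic vector fields on $\C^n$ tangent to $\Sgot$ span $T_z\Sgot$, so
their flows from $z$ fill a neighborhood of $z$ in $\Sgot$. As $\ell$ does not
vanish on any such neighborhood, one of these flows $\varphi_t$ has
$\ell(\varphi_t(z))\not\equiv0$. Hence $\ell(\varphi_t(f))=t^r(b+O(t))$ on $K$
for some $r\ge1$ and $b\not\equiv0$. The earlier proof now applies with
$\varphi_h(f)$ in place of $e^{hA}f$.

\subsection{Lemma \ref{lem:push} for $\Sgot$}
The maps produced by Proposition \ref{pro:M}, and by the present argument, are
holomorphic near $L$. So we may assume that $dF=f\theta$ with
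$f\colon R\to\Sgot_*$ holomorphic on a connected neighborhood $R$ of $L$, and
that $\Sigma=P\cup f_a^{-1}(0)$ is finite. Let $w\in\Ocal(R)$ vanish exactly on
$\Sigma$, to a large order $m>k$. Let $Z$ be the closure in
$R\times\{y\in\C^n:y_a=0\}$ of
\[
 \{(p,y):\ p\notin\Sigma,\ \ f(p)+w(p)y\in\Sgot\}.
\]
Over $R\setminus\Sigma$, the map $\eta=(f+wy)/f_a$ identifies $Z$ with the
trivial bundle with fiber $Y_a$.

We check the hypothesis of (O2) over a point $p\in\Sigma$, using a coordinate
$\zeta$ centered at $p$. Near $f(p)$, let $\Sgot$ be the zero set of a
submersion $g$ to $\C^c$. Then
\[
 g(f+wy)=w\,\big(B(\zeta)y+O(w)\big),
\]
where $B$ is the restriction of $dg_f$ to $\{y_a=0\}$. Since $\Sgot$ is a cone,
$dg_f(f)=0$, so $B$ has rank $c$ wherever $f_a\neq0$. After holomorphic changes
of bases (Smith normal form),
$B(\zeta)y=(\zeta^{s_1}y'_1,\dots,\zeta^{s_c}y'_c)$, with exponents independent
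of $m$. For $m>\max_j s_j$, division by $w\zeta^{s_j}$ turns the equations of
$Z$ into $y'_j+O(\zeta)=0$, $j=1,\dots,c$. So $Z\to R$ is a submersion over
$p$, and its fiber there is a vector space.

Choose a short subarc $\lambda'$ in the interior of $\lambda$ which avoids
$\Sigma$ and has $\int_{\lambda'}f_a\theta\ne0$. The zero section of $Z$
corresponds to $\eta=f/f_a$. Each component of $Y_a$ is a closed submanifold of
$\C^n$ of positive dimension, hence unbounded. Change $\eta$ on $\lambda'$ to a
smooth path which runs quickly out to a distant point $y^*\in Y_a$, rests there
for nearly all of $\lambda'$, and then quickly retraces its steps and follows
the old path. The integral $\int_{\lambda'}\eta f_a\theta$ is then close to
$y^*\int_{\lambda'}f_a\theta$, so it is as large as we wish.

The new path is homotopic to the old one with fixed ends. It therefore extends
to a continuous section $\sigma$ of $Z$ which vanishes near $E\cup D$ and on
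$\lambda\setminus\lambda'$. Put $\Psi=(f+w\sigma)\theta$. For $y^*$ distant
enough, the primitive $F^*$ of $\Psi$ on $S$ which equals $F$ on $E$ satisfies
$|F^*|>\tau$ on $D$.

By (O2) there are holomorphic sections $\sigma^\nu\to\sigma$ on $S$. The forms
$\Phi^\nu=(f+w\sigma^\nu)\theta$ take values in $\Sgot_*$, tend to $\Psi$ on
$S$, satisfy $\Phi^\nu\equiv_P\Psi$, and have $a$-th component $f_a\theta$.
Lemma \ref{lem:cor} finishes the proof as before. \qed

\end{document}
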